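\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bp}{{\boldsymbol\phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Miki duality for shifted quantum toroidal $\gl_1$}
\author{Claude}
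\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce quantum toroidal $\gl_1$ algebras shifted in several lattice directions at once. One direction gives the usual algebras with non-negative shift. Two directions give a family with a Miki duality, which exchanges the vertical and horizontal shifts.

We prove that all these algebras are invariant under mutations of the shifts. When the associated log Calabi--Yau surface is positive, we prove a PBW theorem and obtain two-parameter quantizations of the symmetric powers of the surface.
\end{abstract}
\maketitle

\section{Introduction}
The quantum toroidal algebra $\E$ of type $\gl_1$, also called the elliptic Hall algebra, has generators $u_m$ labeled by nonzero $m\in\Z^2$. The group $SL_2(\Z)$ permutes them, and the rotation by a right angle is the Miki automorphism, see \cite{M2}, \cite{BS}. It exchanges the vertical and horizontal Heisenberg subalgebras. Similar automorphisms exist for $\gl_n$ \cite{M1}, for $\gl_{m|n}$ \cite{BM}, and for the other untwisted types \cite{La}.

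In a shifted algebra, one of the two Cartan currents is multiplied by $z^b$, see \cite{FT}. This breaks the symmetry: for $b>0$, no automorphism acts on the first Heisenberg generators as Miki's does, see Remark \ref{nogo}. Miki duality for shifted quantum toroidal algebras is posed as an open problem in \cite[\S1.3]{KOS}. We solve this problem for $\gl_1$ and $b\geq0$.

The solution needs shifts in more than one direction. To a primitive vector $v\in\Z^2$ and a polynomial $\phi$ we attach a subalgebra $\E_{v,\phi}\subset\E$, which is a copy of the algebra with shift $\deg\phi$. For a finite collection $\bp$ of such pairs, we let $\E_\bp$ be the intersection of these subalgebras. A vertical shift $\phi$ and a horizontal shift $\chi$ give an algebra $\E^{\phi,\chi}$, and the Miki duality is an isomorphism
$$\psi:\E^{\phi,\chi}\to\E^{\chi,\phi^*},$$
where $\phi^*$ is the reversed polynomial, see Theorem \ref{miki}. If $\phi=\chi$ is palindromic of degree $b$, then $\psi$ is an automorphism. Its order is $4$ for $b=0$, is $5$ for $b=1$, and is infinite for $b\geq2$.

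The map $\psi$ is a rotation composed with a mutation. We show that every mutation of $\bp$ gives an isomorphism of algebras, see Theorem \ref{mut}. As in \cite{M1} and \cite{BM}, we avoid computing with non-explicit maps by rotating each statement to a position where it concerns currents, and, as in \cite{BM}, we let the maps go between different members of a family. The definition by intersection is modeled on upper cluster algebras \cite{BFZ}, \cite{BZ}. The mutations are conjugations by operators of the kind that appear in the five-term relation of \cite{GM}, see also \cite{Z}.

The main difficulty is to show that the intersection is large. The collection $\bp$ defines a log Calabi--Yau surface $Y$. If $Y$ is positive, for example affine, we prove that $\E_\bp$ has a PBW basis whose generators correspond to a basis of $\cO(Y)/\C$, see Theorem \ref{main}. This covers all the algebras $\E^{\phi,\chi}$. We treat two directions by hand, and then pass to any number of directions using Kawamata--Viehweg vanishing.

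\medskip

The image of $\E_\bp$ in the spherical double affine Hecke algebra of $GL_n$ is then a two-parameter quantization of $\Sym^nY$, see Theorem \ref{daha}. Quantizations of the surfaces themselves were constructed in \cite{Bo}. For $n\geq2$, Cherednik type deformations were known formally \cite{E}, for one direction \cite{BEF}, for certain del Pezzo surfaces \cite{EGO}, and for rational surfaces with a smooth anticanonical curve \cite{R}. We know of no earlier non-formal construction that covers all affine log Calabi--Yau surfaces with maximal boundary.

\medskip

We work with generic parameters and central element $C=1$. Negative shifts and higher rank are not treated. In particular, we do not cover the algebra of type $\gl_{1|1}$ with shifts $(-1,1)$ studied in \cite{KOS}.

\medskip

Section \ref{tor sec} recalls the algebra $\E$ and describes its classical limit. Section \ref{shift sec} deals with shifts along one line. Section \ref{multi sec} introduces $\E_\bp$ and proves the mutation and PBW theorems. Section \ref{miki sec} gives the Miki duality, and Appendix \ref{app} the quantization of symmetric powers.

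\section{Quantum toroidal $\gl_1$}\label{tor sec}
We fix notation and collect the known facts that we use.

\subsection{Parameters and the lattice}
Let $\K=\C(q_1^{1/2},q_2^{1/2})$, and set
$$q_3=(q_1q_2)^{-1},\qquad q=q_1^{-1},\qquad t=q_2^{-1},\qquad \hbar=q-1.$$
Fix an irrational number $\kappa$ and embed $\K$ in $\C((s))$ by $q_1^{1/2}=e^{s}$, $q_2^{1/2}=e^{\kappa s}$. Then $R=\K\cap\C[[s]]$ is a discrete valuation ring with fraction field $\K$, residue field $\C$, and uniformizer $\hbar$.

Let $M=\Z^2$, with the skew form $\ip{(i,j)}{(i',j')}=ji'-ij'$. For $m\neq0$, let $|m|$ be the greatest common divisor of the coordinates of $m$. The letters $v,w$ denote primitive vectors. The closed cone spanned by $m,m'$ is denoted by $\cone(m,m')$.

Let $\cO=\C[M]$, with basis $x^m$ and Poisson bracket $\{x^m,x^{m'}\}=\ip m{m'}x^{m+m'}$. The span $L$ of $x^m$, $m\neq0$, is a Lie subalgebra, and $\cO=\C\oplus L$. The group $G=SL_2(\Z)\ltimes(\C^\times)^2$ acts on $\cO$ by $x^m\mapsto\lambda(m)x^{gm}$, where $g\in SL_2(\Z)$ and $\lambda$ is a character of $M$.

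\subsection{Definition of $\E$}
Set $\alpha_k=(1-q_1^k)(1-q_2^k)(1-q_3^k)/k$. The $\K$-algebra $\E$ is generated by $u_m$, $m\in M\setminus0$, with the following relations, see \cite{BS}, \cite[\S1.2]{S}. If $m,m'$ are collinear, then $[u_m,u_{m'}]=0$. If they are not collinear, $m$ is primitive, and the triangle with vertices $0,m,m+m'$ has no interior lattice points, then
\begin{equation}\label{rel}
[u_{m'},u_m]=\sgn\ip{m'}m\,\frac{\theta_{m+m'}}{\alpha_1},\qquad\text{where}\quad 1+\sum_{k>0}\theta_{kv}z^k=\exp\Bigl(\sum_{k>0}\alpha_ku_{kv}z^k\Bigr).
\end{equation}
The algebra $\E$ is $M$-graded, and $G$ acts on it by $u_m\mapsto\lambda(m)u_{gm}$.

We set $P_m=\hbar|m|u_m$, and $P[f]=\sum f_mP_m$ for $f=\sum f_mx^m\in L$. A \emph{monomial} is a product $P_{m_1}\cdots P_{m_r}$, and the $m_i$ are its \emph{indices}. A special case of \eqref{rel} is
\begin{equation}\label{heis}
[u_{kv},P_m]=\ip vm\,P_{m+kv}\qquad(k>0,\ \ip vm\in\{-1,0,1\}).
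\end{equation}

Let $\E_v^\pm$ be the subalgebra generated by the $P_m$ with $\pm\ip vm>0$. Let $\cS_n$ be the spherical double affine Hecke algebra of $GL_n$ with parameters $q,t$.

\begin{thm}[\cite{BS}, \cite{SV}; see {\cite[\S\S1.2, 2.1, 5.1]{S}}]\label{known}
\leavevmode
\begin{enumerate}
\item If $m,m'$ are not collinear, then $[P_m,P_{m'}]$ is a linear combination of monomials of degree $m+m'$ whose indices lie in $\cone(m,m')$ and are arranged counterclockwise.
\item The algebra $\E_v^\pm$ is generated by the $P_m$ with $\ip vm=\pm1$.
\item The algebra $\cS_n$ has an $M$-graded free $R$-form $\cS_{n,R}$ with $\cS_{n,R}/\hbar\cS_{n,R}=(\cO^{\otimes n})^{\mathfrak S_n}$. There is a graded $G$-equivariant homomorphism $\rho_n:\E\to\cS_n$ such that $\rho_n(P_m)$ lies in $\cS_{n,R}$ and reduces to the power sum $\sum_{i=1}^nx_i^m$. \qed
\end{enumerate}
\end{thm}

The operation $\hbar^{-1}[\ ,\ ]$ on $\cS_{n,R}$ reduces to the Poisson bracket of $\cO^{\otimes n}$. Indeed, the spherical algebra is commutative at $q=1$, see \cite{O}, and at $t=1$ it is the algebra of invariants in the $n$-th tensor power of the quantum torus.

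\subsection{The classical limit}
Let $\E_R$ be the $R$-subalgebra generated by the $P_m$. We write $p[f]$ for $f\in L$ regarded as an element of the Poisson algebra $\Sym(L)$.

A \emph{gauge} is a convex, positively homogeneous function $\|\cdot\|:\R^2\to\R_{\geq0}$ that vanishes only at $0$. Given a gauge, the \emph{weight} of a monomial is $\sum\|m_i\|$. Let $\F_d\E_R$ be the $R$-span of the monomials of weight at most $d$. It is finitely generated. The filtrations $\F_d\cO$, $\F_dL$ and $\F_d\Sym(L)$ are defined in the same way. For $f\in L$, let $\|f\|$ be the maximum of the gauge on the support of $f$.

\begin{prop}\label{pbw}
Fix any total order on $M\setminus0$.
\begin{enumerate}
\item For a convex cone $\sigma\subset\R^2$, the ordered monomials with indices in $\sigma$ form a basis of the subalgebra $\E(\sigma)$ generated by $P_m$, $m\in\sigma$.
\item The ordered monomials of weight at most $d$ form an $R$-basis of $\F_d\E_R$.
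\item We have $\E_R/\hbar\E_R=\Sym(L)$, where $P[f]\mapsto p[f]$, and $\hbar^{-1}[\ ,\ ]$ reduces to the Poisson bracket.
\end{enumerate}
\end{prop}
\begin{proof}
Products of at most $n$ power sums $\sum_ix_i^m$, $m\neq0$, are linearly independent, since they are triangular with respect to the monomial symmetric functions. Take finitely many monomials $P_\mu$ with distinct multisets of indices, and take $n$ large. Then the $\rho_n(P_\mu)$ are linearly independent modulo $\hbar$. Hence the $P_\mu$ are linearly independent. Moreover, if $\rho_n(\sum c_\mu P_\mu)\in\cS_{n,R}$, then all $c_\mu\in R$, and their residues are determined by the reduction of this element.

Apply this to the expansion of $\hbar^{-1}[P_m,P_{m'}]$ given by Theorem \ref{known}(1). Its coefficients lie in $R$, and modulo $\hbar$ it equals $\ip m{m'}P_{m+m'}$. Each monomial in this expansion has indices $m_i=s_im+s_i'm'$ with $s_i,s_i'\geq0$ and $\sum s_i=\sum s_i'=1$. So its weight is at most $\|m\|+\|m'\|$.

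Let $N$ be the $R$-span of the monomials of weight at most $d$ with indices in $\sigma$. By the above, exchanging two adjacent factors changes such a monomial by an element of $\hbar N$. By Nakayama's lemma, the ordered monomials span $N$. All three statements follow.
\end{proof}

In particular, $\E(\sigma)\cap\E(\sigma')=\E(\sigma\cap\sigma')$, and multiplication gives an isomorphism $\E_v^+\otimes\E(\R v)\otimes\E_v^-\to\E$.

For a subalgebra $A\subset\E$, set $A_R=A\cap\E_R$. The \emph{classical limit} $\overline A$ is the image of $A_R$ in $\Sym(L)$. It is a Poisson subalgebra, and $\overline A=A_R/\hbar A_R$.

\section{Shifts along one line}\label{shift sec}
From now on, $\phi$ and $\chi$ denote complex polynomials with constant term $1$.

\subsection{The subalgebras $\E_{v,\phi}$}
Write $\log\phi(z)=\sum_{k>0}l_kz^k$ and set
$$\gamma_{v,\phi}=\exp\Bigl(\sum_{k>0}l_k\ad u_{kv}\Bigr).$$
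This is an automorphism of the algebra of series of homogeneous elements of $\E$ with degrees in a set of the form $(\text{finite set})+\Z_{\geq0}v$. We call such a series \emph{finite} if it lies in $\E$. By \eqref{heis},
\begin{equation}\label{gamma}
\gamma_{v,\phi}^{\pm1}P[f]=P[f\phi(x^v)^{\pm k}]\qquad(k\in\{-1,0,1\})
\end{equation}
if $f\in L$ is supported on the line $\ip vm=k$.

By Proposition \ref{pbw}, the maps $\gamma_{v,\phi}^{\pm1}$ preserve series with coefficients in $\E_R$. The reduction of $\gamma_{v,\phi}$ modulo $\hbar$ is induced by the substitution
\begin{equation}\label{subst}
x^m\mapsto x^m\phi(x^v)^{\ip vm}.
\end{equation}

\begin{dfn}
The algebra $\E_{v,\phi}$ consists of all $a\in\E$ such that $\gamma_{v,\phi}(a)$ is finite.
\end{dfn}

This subalgebra is graded by $\ip v\cdot$, because $\gamma_{v,\phi}$ preserves this degree. By \eqref{gamma} and Theorem \ref{known}(2), it contains $P_m$ whenever $\ip vm\geq0$. For the same reason, $\gamma_{v,\phi}^{-1}$ maps $\E_v^-$ injectively into $\E_v^-\cap\E_{v,\phi}$.

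Let $L_{v,\phi}\subset L$ be the Lie subalgebra of all $f$ whose part on the line $\ip vm=-k$ is divisible by $\phi(x^v)^k$ for every $k>0$.

\begin{lem}\label{upper}
If an element of $\cO^{\otimes n}$ remains a Laurent polynomial when \eqref{subst} is applied in all $n$ factors, then it lies in $(\C\oplus L_{v,\phi})^{\otimes n}$. Consequently, $\overline{\E_{v,\phi}}\subset\Sym(L_{v,\phi})$.
\end{lem}
\begin{proof}
The component of degree $k_i$ with respect to $\ip v\cdot$ in the $i$-th factor is multiplied by $\prod_i\phi(x_i^v)^{k_i}$. The polynomials $\phi(x_i^v)$ are pairwise coprime. So this component is divisible by $\prod_{k_i<0}\phi(x_i^v)^{-k_i}$, which is the first claim. For the second, identify $\Sym^n(L)$ with the symmetric tensors in $L^{\otimes n}$.
\end{proof}

Let $\phi$ have degree $b$ and leading coefficient $c$. Define a polynomial $\phi^*$ and an element $\tau_{v,\phi}\in G$ by
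$$\phi(z)=cz^b\phi^*(z^{-1}),\qquad \tau_{v,\phi}(x^m)=x^m(cx^{bv})^{\ip vm}.$$
Then
\begin{equation}\label{twist}
\gamma_{v,\phi}^{-1}=\gamma_{-v,\phi^*}\,\tau_{v,\phi}^{-1}\qquad\text{on }\E_v^-.
\end{equation}
Indeed, both sides are homomorphisms, and they agree on the generators by \eqref{gamma}.

\subsection{Two opposite directions}

\begin{prop}\label{line}
Let $A=\E_{v,\phi}\cap\E_{-v,\chi}$ and $L'=L_{v,\phi}\cap L_{-v,\chi}$.
\begin{enumerate}
\item The algebra $A$ is generated by the elements
$$P_{kv}\ \ (k\neq0),\qquad P[x^m\phi(x^v)]\ \ (\ip vm=-1),\qquad P[x^m\chi(x^{-v})]\ \ (\ip vm=1).$$
\item For every gauge and every $d$, the image of $A\cap\F_d\E_R$ in $\Sym(L)$ is $\Sym(L')\cap\F_d\Sym(L)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the subalgebra generated by the listed elements. By \eqref{gamma}, $B\subset A$. For $m\neq0$, set
\begin{align*}
&y_m=x^m\phi(x^v)^{-\ip vm},&&\hat y_m=\gamma_{v,\phi}^{-1}(P_m)&&(\ip vm\leq0),\\
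&y_m=x^m\chi(x^{-v})^{\ip vm},&&\hat y_m=\gamma_{-v,\chi}^{-1}(P_m)&&(\ip vm\geq0).
\end{align*}
By Theorem \ref{known}(2), $\hat y_m\in B_R$, and $\hat y_m$ reduces to $p[y_m]$.

We claim that $\hat y_m\in\F_{\|y_m\|}\E_R$. By symmetry, assume $\ip vm=-k<0$. The endpoints of the support of $y_m$ are $m$ and $m'=m+kbv$, where $b=\deg\phi$. The definition of $\gamma_{v,\phi}$ gives $\hat y_m\in\E(\cone(m,v))$, while \eqref{twist} gives $\hat y_m\in\E(\cone(m',-v))$. The two cones intersect in $\cone(m,m')$. So $\hat y_m$ is an $R$-linear combination of monomials with indices $s_im+s_i'm'$, where $s_i,s_i'\geq0$. Comparing degrees with respect to $\ip v\cdot$, we get $\sum(s_i+s_i')=1$. Thus these monomials have weight at most $\max(\|m\|,\|m'\|)$, as claimed.

By convexity of the gauge, $L'\cap\F_dL$ is spanned by the $y_m$ that it contains. Therefore $\Sym(L')\cap\F_d\Sym(L)$ is spanned by the products of $p[y_{m_i}]$ with $\sum\|y_{m_i}\|\leq d$. By the claim, these products lift to $B\cap\F_d\E_R$. On the other hand, by Lemma \ref{upper}, the reduction of $A\cap\F_d\E_R$ embeds in $\Sym(L')\cap\F_d\Sym(L)$. This proves (2). Nakayama's lemma then gives $A\cap\F_d\E_R=B\cap\F_d\E_R$ for all $d$, so $A=B$.
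\end{proof}

\begin{cor}\label{flip}
For any $\phi,\phi',\chi$, we have $\E_{v,\phi\phi'}\subset\E_{v,\phi}$, and $\gamma_{v,\phi}$ restricts to an isomorphism
$$\E_{v,\phi\phi'}\cap\E_{-v,\chi}\to\E_{v,\phi'}\cap\E_{-v,\phi^*\chi}.$$
For $a\in\E_{v,\phi}$, the series $\gamma_{-v,\phi^*}^{-1}(a)$ is finite, and $\gamma_{v,\phi}(a)=\tau_{v,\phi}\gamma_{-v,\phi^*}^{-1}(a)$.
\end{cor}
\begin{proof}
Each statement follows by applying \eqref{gamma} to the generators in Proposition \ref{line}(1).
\end{proof}

\subsection{Current realization}
Let $b\geq0$ and $c\in\C^\times$. The \emph{shifted quantum toroidal algebra} $U_{b,c}$ has generators $E_k,F_k$, $k\in\Z$, and $H_r$, $r\neq0$. Set
$$E(z)=\sum_kE_kz^{-k},\qquad F(z)=\sum_kF_kz^{-k},\qquad K^\pm(z)=\exp\Bigl(\sum_{r>0}\alpha_rH_{\pm r}z^{\mp r}\Bigr),$$
and let $g(z,z')=\prod_{i=1}^3(z-q_i^{-1}z')$ and $\delta(z)=\sum_kz^k$. The relations are
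\begin{align*}
&[H_r,H_{r'}]=0,\qquad[H_r,E_k]=\sgn(r)E_{k+r},\qquad[H_r,F_k]=-\sgn(r)F_{k+r},\\
&[E(z),F(z')]=\alpha_1^{-1}\delta(z/z')\bigl(K^-(z)-cz^bK^+(z)\bigr),\\
&g(z,z')E(z)E(z')+g(z',z)E(z')E(z)=0,\\
&g(z',z)F(z)F(z')+g(z,z')F(z')F(z)=0,\\
&\Sym_{z_1,z_2,z_3}\,z_2z_3^{-1}[X(z_1),[X(z_2),X(z_3)]]=0\qquad(X=E,F).
\end{align*}
In the usual definition, the leading coefficients of the two Cartan currents are central generators. We have specialized them to numbers and rescaled $F(z)$.

Let $v=(0,1)$. By \cite{S} and \cite{T}, we have $U_{0,1}=\E$, with $E_k=u_{(1,k)}$, $F_k=u_{(-1,k)}$, $H_r=u_{(0,r)}$. Moreover, $\E_v^+$ and $\E_v^-$ are presented by the relations that involve only $E$ and only $F$, respectively.

\begin{prop}\label{current}
If $\phi$ has degree $b$ and leading coefficient $c$, then $U_{b,c}\cong\E_{v,\phi}$ via
$$E(z)\mapsto E(z),\quad F(z)\mapsto\phi(z)F(z),\quad K^-(z)\mapsto\phi(z)K^-(z),\quad K^+(z)\mapsto\phi^*(z^{-1})K^+(z).$$
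\end{prop}
\begin{proof}
This is the shift homomorphism, cf. \cite{FT}. It changes each $H_r$ by a constant, so the relations are clearly preserved. Its image is $\E_{v,\phi}$ by Proposition \ref{line}(1). The relations of $U_{b,c}$ give a surjection $\E_v^+\otimes\E(\R v)\otimes\E_v^-\to U_{b,c}$. The composition with our map acts on the three factors by the identity, an automorphism, and $\gamma_{v,\phi}^{-1}$, and then multiplies them. This composition is injective, so our map is injective.
\end{proof}

\begin{rem}\label{nogo}
The Miki automorphism sends the commuting elements $H_1,H_{-1}$ to $E_0,F_0$. For $b>0$, no nonzero combination of the $E_k$ commutes with a nonzero combination of the $F_k$. Indeed, in $\E$ the commutator $[u_{(1,k)},u_{(-1,l)}]$ depends only on $k+l$, and is nonzero of degree $(0,k+l)$ unless $k+l=0$. So a commuting pair would give nonzero Laurent polynomials $f,f'$ such that $ff'\phi$ is constant, which is impossible.
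\end{rem}

\section{Shifts in several directions}\label{multi sec}

\subsection{Definition of $\E_\bp$ and mutations}

\begin{dfn}
A \emph{shift datum} $\bp=(\phi_v)$ assigns to each primitive $v\in M$ a polynomial $\phi_v$ with constant term $1$, with $\phi_v=1$ for all but finitely many $v$. We set
$$\E_\bp=\bigcap_v\E_{v,\phi_v},\qquad L_\bp=\bigcap_vL_{v,\phi_v}.$$
\end{dfn}

If $\tau\in G$ and $\tau(x^v)=\lambda x^{v'}$, set $\tau(v,\phi(z))=(v',\phi(\lambda z))$. Then $\tau\gamma_{v,\phi}\tau^{-1}=\gamma_{\tau(v,\phi)}$. So $G$ acts on shift data, and $\tau(\E_\bp)=\E_{\tau\bp}$.

\begin{lem}\label{transport}
Let $\ip wv>0$, $\epsilon=\pm1$, and $a\in\E_{w,\chi}$. If $\gamma_{v,\phi}^\epsilon(a)$ is finite, then it lies in $\E_{w,\chi}$.
\end{lem}
\begin{proof}
The algebra $\E_{w,\chi}$ is graded by $\ip w\cdot$. It contains $u_{kv}$, $k>0$, in the positive degree $k\ip wv$. So each homogeneous component of $\gamma_{v,\phi}^\epsilon(a)$ for this grading is a finite combination of iterated commutators of the $u_{kv}$ with components of $a$. Hence it lies in $\E_{w,\chi}$.
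\end{proof}

Let $\phi$ divide $\phi_v$. The \emph{mutation} of $\bp$ at $(v,\phi)$ is the datum $\bp'$ obtained as follows. We replace $\phi_v$ by $\phi_v/\phi$ and $\phi_{-v}$ by $\phi^*\phi_{-v}$. We keep the pairs $(w,\phi_w)$ with $\ip wv>0$, and apply $\tau_{v,\phi}$ to the pairs with $\ip wv<0$.

\begin{thm}\label{mut}
The map $\gamma_{v,\phi}$ restricts to an isomorphism $\E_\bp\to\E_{\bp'}$, which identifies the $R$-forms.
\end{thm}
\begin{proof}
By Corollary \ref{flip}, $\gamma_{v,\phi}$ is an isomorphism between the algebras defined by the directions $\pm v$ of the two data. Let $a$ belong to the first of these algebras, and let $a'=\gamma_{v,\phi}(a)$. It remains to compare the conditions in the other directions $w$.

If $\ip wv>0$, then Lemma \ref{transport} shows that $a\in\E_{w,\phi_w}$ if and only if $a'\in\E_{w,\phi_w}$.

If $\ip wv<0$, we use the equality $\tau_{v,\phi}^{-1}(a')=\gamma_{-v,\phi^*}^{-1}(a)$ from Corollary \ref{flip}. Lemma \ref{transport}, applied to $-v$, shows that $a\in\E_{w,\phi_w}$ if and only if $a'\in\tau_{v,\phi}(\E_{w,\phi_w})$.

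The last claim holds because $\gamma_{v,\phi}^{\pm1}$ preserve series with coefficients in $\E_R$.
\end{proof}

\subsection{Two directions}

\begin{prop}\label{two}
For $v\neq w$, the classical limit of $A=\E_{v,\phi}\cap\E_{w,\chi}$ is $\Sym(L')$, where $L'=L_{v,\phi}\cap L_{w,\chi}$.
\end{prop}
\begin{proof}
The case $w=-v$ is Proposition \ref{line}. Otherwise, we may assume $\ip vw>0$. By Lemma \ref{upper}, $\overline A\subset\Sym(L')$. So the elements $f\in L$ with $p[f]\in\overline A$ form a Lie subalgebra $\mathfrak g\subset L'$, and we need to show that $\mathfrak g=L'$.

We use the coordinates $\xi(m)=\ip vm$ and $\eta(m)=\ip wm$. The quadrant $\sigma=\{\xi\geq0,\eta\geq0\}$ equals $\cone(w,-v)$. Let $\sigma^-=\{\xi<0,\eta<0\}$. For $m\neq0$ outside $\sigma^-$, set
\begin{equation}\label{ym}
\begin{aligned}
&y_m=x^m,&&\hat y_m=P_m&&(m\in\sigma),\\
&y_m=x^m\phi^*(x^{-v})^{-\xi(m)},\quad&&\hat y_m=\gamma_{-v,\phi^*}(P_m)\quad&&(\xi(m)<0\leq\eta(m)),\\
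&y_m=x^m\chi(x^w)^{-\eta(m)},&&\hat y_m=\gamma_{w,\chi}^{-1}(P_m)&&(\eta(m)<0\leq\xi(m)).
\end{aligned}
\end{equation}
We have $\hat y_m\in A_R$. In the first case this is clear. In the second case, $\hat y_m\in\gamma_{v,\phi}^{-1}(\E_v^-)\subset\E_{v,\phi}$ by \eqref{twist}. Also, $\hat y_m\in\E_{w,\chi}$ by Lemma \ref{transport}, since $P_m\in\E_{w,\chi}$ and $\ip w{-v}>0$. In the third case, $\hat y_m\in\gamma_{w,\chi}^{-1}(\E_w^-)\subset\E_{w,\chi}$, and $\hat y_m\in\E_{v,\phi}$ by Lemma \ref{transport}, since $\ip vw>0$. As $\hat y_m$ reduces to $p[y_m]$, we get $y_m\in\mathfrak g$.

For $m\in\sigma^-$, choose $N>0$ with $\xi(m+Nw)\geq0$. Then $m+Nw$ and $-Nw$ are nonzero and lie outside $\sigma^-$, and $\ip{m+Nw}{-Nw}=N\eta(m)\neq0$. Set
$$y_m=\frac{\{y_{m+Nw},y_{-Nw}\}}{N\eta(m)}\in\mathfrak g.$$
For every $m\neq0$, the element $y_m$ is supported in $m+\sigma$ and contains $x^m$ with coefficient $1$.

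Let $f\in L'$. We remove the terms of $f$ in $\sigma^-$, in order of increasing $\xi+\eta$, by subtracting multiples of the $y_m$. This process terminates, because $\sigma^-$ has only finitely many lattice points with $\xi+\eta$ above a given bound. So we may assume that $f$ has no terms in $\sigma^-$.

The part of $f$ on a line $\xi=-k<0$ is now supported in $\eta\geq0$ and is divisible by $\phi^*(x^{-v})^k$. The quotient is also supported in $\eta\geq0$, since $\phi^*(0)=1$ and multiplication by $x^{-v}$ increases $\eta$. Hence this part is a combination of the $y_m$ in the second line of \eqref{ym}. In the same way, the part of $f$ in $\eta<0$ is a combination of the $y_m$ in the third line. The rest of $f$ is supported in $\sigma$. Thus $f\in\mathfrak g$.
\end{proof}

The proof also shows that the elements $y_m$ in \eqref{ym} generate the Lie algebra $L'$.

\subsection{The PBW theorem}
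Identify $M$ with its dual by $v\mapsto\ip v\cdot$. Choose a smooth complete fan containing the rays of all $v$ with $\phi_v\neq1$. Let $V$ be the set of primitive generators of its rays, and let $X$ be the corresponding toric surface, with boundary curves $X_v$, $v\in V$. The function $x^m$ has order $\ip vm$ along $X_v$, and $x^v$ is a coordinate on the open orbit of $X_v$.

For each root of $\phi_v$ of multiplicity $e$, blow up $e$ times the corresponding point on the strict transform of $X_v$. Call the result $\pi:\overline Y\to X$. Let $D_v$ be the strict transform of $X_v$, and set $D=\sum D_v$ and $Y=\overline Y\setminus D$. Then $K_{\overline Y}=-D$. Up to blowing up nodes of $D$, every log Calabi--Yau surface with maximal boundary arises in this way, see \cite[Proposition 1.3]{GHK}.

Choose $m$ with $\ip vm=1$ and set $y=x^m$. The union of the torus with the exceptional curves over $X_v$, minus $D$, is the minimal resolution of the normal surface $yy'=\phi_v(x^v)$, $x^v\neq0$. So $f\in\cO$ has no poles along these curves if and only if $f\in\C\oplus L_{v,\phi_v}$. In particular, $\cO(Y)=\C\oplus L_\bp$.

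We call $\bp$ \emph{positive} if there is a divisor $W=\sum\nu_vD_v$, $\nu_v\in\Z_{>0}$, with $W\cdot D_v>0$ for all $v\in V$. This holds if and only if some integer combination of the $D_v$ has positive square, and it holds whenever $Y$ is affine, see \cite[Lemma 6.9]{GHK}. For the rest of this section, we fix a positive $\bp$, such a divisor $W$, and the gauge
$$\|m\|=\max_{v\in V}\bigl(-\ip vm/\nu_v\bigr).$$
We abbreviate $L_v=L_{v,\phi_v}$. A basis is \emph{compatible with the filtration} if each step of the filtration is spanned by a subset of the basis.

\begin{lem}\label{basis}
The space $L$ has a basis compatible with the filtration such that each $L_v$ is spanned by a subset of it.
\end{lem}
\begin{proof}
Let $d\geq0$ and $W'=\sum\lfloor d\nu_v\rfloor X_v$. Then $\F_d\cO=H^0(X,W')=H^0(\overline Y,\pi^*W')$. We have $\pi^*W'=\lfloor dW\rfloor+\sum Z_v$, where $Z_v$ is an effective exceptional divisor over $X_v$. The $Z_v$ are pairwise disjoint.

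The divisor $W$ is nef and big, and $D$ has simple normal crossings. For a rational number $d'$ slightly larger than $d$, we have $\lfloor dW\rfloor=K_{\overline Y}+\lceil d'W\rceil$. By Kawamata--Viehweg vanishing \cite[Theorem 9.1.18]{Lz}, $H^1(\overline Y,\lfloor dW\rfloor)=0$. Hence the restriction map
$$\F_d\cO\to\bigoplus_{v\in V}H^0(Z_v,\pi^*W'|_{Z_v})$$
is surjective. The kernel of its $v$-th component is $\F_d\cO\cap(\C\oplus L_v)$. Therefore the natural map
$$\F_dL/(L_\bp\cap\F_dL)\to\bigoplus_{v\in V}\F_dL/(L_v\cap\F_dL)$$
is an isomorphism. The $v$-th summand is the image of $L^v\cap\F_dL$, where $L^v=\bigcap_{w\neq v}L_w$.

Choose a basis of $L_\bp$ compatible with the filtration. For each $v$, extend it to a basis of $L^v$ compatible with the filtration. The union of these bases has the required properties.
\end{proof}

\begin{thm}\label{main}
Let $\bp$ be positive. For every $d$, the image of $\E_\bp\cap\F_d\E_R$ in $\Sym(L)$ is $\Sym(L_\bp)\cap\F_d\Sym(L)$. In particular,
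$$\overline{\E_\bp}=\Sym(L_\bp)\cong\Sym(\cO(Y)/\C).$$
If $f_1,f_2,\dots$ is a basis of $L_\bp$ compatible with the filtration, then $p[f_i]$ has a lift $\hat f_i\in\E_\bp\cap\F_{\|f_i\|}\E_R$, and the ordered monomials in the $\hat f_i$ form a basis of $\E_\bp$.
\end{thm}
\begin{proof}
Write $A_v=(\E_{v,\phi_v})_R$ and order the set $V$. Consider the complex $C^0\to C^1\to C^2$ given by
$$\F_d\E_R\xrightarrow{\ \partial_0\ }\bigoplus_{v}\F_d\E_R/(A_v\cap\F_d\E_R)\xrightarrow{\ \partial_1\ }\bigoplus_{v<w}\E_R/(A_v+A_w),$$
where $\partial_0$ is the diagonal map and $\partial_1((a_v))=(a_v-a_w)$. The kernel of $\partial_0$ is $\E_\bp\cap\F_d\E_R$. The module $C^1$ is finitely generated and torsion free.

We claim that $C^2$ is torsion free. Suppose that $\hbar a=a_v+a_w$, with $a\in\E_R$, $a_v\in A_v$, $a_w\in A_w$. The reduction of $a_v$ lies in $\Sym(L_v)\cap\Sym(L_w)=\Sym(L_v\cap L_w)$. By Proposition \ref{two}, it has a lift $a'\in A_v\cap A_w$. Then $a_v-a'\in\hbar A_v$ and $a_w+a'\in\hbar A_w$. So $a\in A_v+A_w$, as claimed.

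By Proposition \ref{line}(2), the reduction of the complex modulo $\hbar$ is the same complex with $\Sym(L)$ and $\Sym(L_v)$ in place of $\E_R$ and $A_v$. Take the monomials in the basis of Lemma \ref{basis}. Each of the spaces $\F_d\Sym(L)$ and $\Sym(L_v)$ is spanned by a subset of them. So the reduced complex is a direct sum over these monomials.

Fix a monomial $\mu$, and let $J$ be the set of $v$ with $\mu\notin\Sym(L_v)$. If $\mu\notin\F_d\Sym(L)$, its summand has zero middle term. Otherwise, its summand is $\C\to\C^J\to\C^{\binom J2}$, with the diagonal map followed by the differences of coordinates. Thus the reduced complex is exact in the middle.

Let $z\in\ker\partial_1$. By this exactness, $z=\partial_0a+\hbar z'$ for some $a,z'$. Since $C^2$ is torsion free, $z'\in\ker\partial_1$. By Nakayama's lemma, $\ker\partial_1=\operatorname{im}\partial_0$.

Now take an element of $\Sym(L_\bp)\cap\F_d\Sym(L)$ and a lift $a\in C^0$ of it. Then $\partial_0a=\hbar z$ for some $z\in C^1$, and $z\in\ker\partial_1$ because $C^2$ is torsion free. So $z=\partial_0a'$, and $a-\hbar a'$ is a lift lying in $\ker\partial_0$. Together with Lemma \ref{upper}, this proves the first statement.

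Finally, the ordered monomials in the $\hat f_i$ of total weight at most $d$ reduce to a basis of $\Sym(L_\bp)\cap\F_d\Sym(L)$. By Nakayama's lemma, they form a basis of the free module $\E_\bp\cap\F_d\E_R$.
\end{proof}

\begin{rem}
Mutations with $\deg\phi=1$ are the elementary transformations of toric models. By \cite[Proposition 3.27]{HK}, any two toric models of $(\overline Y,D)$ are connected by such transformations and blow-ups of nodes. So, by Theorem \ref{mut}, the isomorphism class of $\E_\bp$ depends only on the pair $(\overline Y,D)$ and the orientation of the cycle $D$.
\end{rem}

\section{Miki duality}\label{miki sec}

\subsection{Doubly shifted algebras}
In this section, $x_1=x^{(1,0)}$ and $x_2=x^{(0,1)}$. Define
$$\E^{\phi,\chi}=\E_{(0,1),\phi}\cap\E_{(-1,0),\chi}.$$
By Proposition \ref{current}, $\E^{\phi,1}$ is the usual shifted algebra. Every $\E^{\phi,\chi}$ contains the vertical generators $P_{(0,k)}$ and the horizontal generators $P_{(k,0)}$, $k>0$.

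The corresponding shift datum is positive. Indeed, take $X=\mathbb P^1\times\mathbb P^1$. The two boundary curves that contain no centers of blow-ups meet, and their sum has square $2$. So Theorem \ref{main} gives a PBW basis of $\E^{\phi,\chi}$.

Let $S\in SL_2(\Z)$ be the rotation $S(i,j)=(j,-i)$. On $\E$, it acts as the Miki automorphism.

\begin{thm}\label{miki}
The map $\psi=S\gamma_{(0,1),\phi}$ is an isomorphism $\E^{\phi,\chi}\to\E^{\chi,\phi^*}$. It satisfies
$$\psi(P_{(0,k)})=P_{(k,0)}\ \ (k>0),\qquad\psi(P[x_1])=P[x_2^{-1}\phi(x_1)],\qquad\psi(P[x_1^{-1}\phi(x_2)])=P[x_2].$$
Its classical limit is induced by $x_1\mapsto x_2^{-1}\phi(x_1)$, $x_2\mapsto x_1$.
\end{thm}
\begin{proof}
We have $\ip{(-1,0)}{(0,1)}=1$. So Theorem \ref{mut} shows that $\gamma_{(0,1),\phi}$ maps $\E^{\phi,\chi}$ isomorphically onto $\E_{(0,-1),\phi^*}\cap\E_{(-1,0),\chi}$. The rotation $S$ sends $(0,-1)$ to $(-1,0)$, and $(-1,0)$ to $(0,1)$. The formulas follow from \eqref{gamma} and \eqref{subst}.
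\end{proof}

\subsection{Miki automorphisms}
Let $\phi$ be palindromic of degree $b$, that is, $\phi(z)=z^b\phi(z^{-1})$. Then $\phi^*=\phi$, so $\psi$ is an automorphism of $\E^{\phi,\phi}$.

\begin{cor}
The automorphism $\psi$ has order $4$ if $b=0$, order $5$ if $b=1$, and infinite order if $b\geq2$.
\end{cor}
\begin{proof}
For $b=0$, we have $\psi=S$. In general, define $x_j$, $j\in\Z$, by $x_{j-1}x_{j+1}=\phi(x_j)$. The classical limit of $\psi$ sends $p[x_j]$ to $p[x_{j-1}]$.

Let $b\geq2$. Give $x_1$ degree $1$ and $x_2$ degree $2$. The degrees $d_j$ of the rational functions $x_j$ satisfy $d_{j+1}=bd_j-d_{j-1}$ for $j\geq2$, and so they increase strictly. Thus $\psi$ has infinite order.

Let $b=1$, so that $\phi=1+z$. Then $x_{j+5}=x_j$, and
$$x_3=\frac{1+x_2}{x_1},\qquad x_4=\frac{1+x_1+x_2}{x_1x_2},\qquad x_0=\frac{1+x_1}{x_2}.$$
Each of the five $x_j$ involves only the powers $x_1^{-1},x_1^0,x_1^1$. So $\psi(P[x_j])=P[x_{j-1}]$ by \eqref{gamma}, and $\psi^5$ fixes all $P[x_j]$.

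Let $\mathfrak g$ be the Lie algebra generated by the $x_j$. Brackets of $x_1$ and $x_2$ give $x_1^kx_2^l$ for all $k,l\geq1$. The identity
$$\{x_3,x_1x_2^k\}=kx_2^k+(k+1)x_2^{k+1}$$
then gives all positive powers of $x_2$. By cyclic symmetry, $\mathfrak g$ contains all nonconstant monomials $x_j^kx_{j+1}^l$, $k,l\geq0$. For $j=0,1,2$, these are the elements \eqref{ym} with $v=(-1,0)$ and $w=(0,1)$. Hence $\mathfrak g=L_{v,\phi}\cap L_{w,\phi}$.

It follows that the fixed subalgebra $B$ of $\psi^5$ has the same classical limit as $A=\E^{\phi,\phi}$. Therefore $A_R=B_R+\hbar A_R$. Iterating, we get $(\psi^5-1)A_R\subset\bigcap_k\hbar^k\E_R=0$.
\end{proof}

\appendix
\section{Symmetric powers}\label{app}
We apply the homomorphism $\rho_n$ of Theorem \ref{known} to the algebras $\E_\bp$. Set $\cS_n(\bp)=\rho_n(\E_\bp)\subset\cS_n$.

\begin{thm}\label{daha}
Let $\bp$ be positive and $n\geq1$. Then $\cS_n(\bp)\cap\cS_{n,R}$ is free over $R$, and its reduction modulo $\hbar$ is the Poisson algebra $\cO(\Sym^nY)=(\cO(Y)^{\otimes n})^{\mathfrak S_n}$. Mutations, elements of $G$, and the Miki duality induce isomorphisms between the algebras $\cS_n(\bp)$.
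\end{thm}
\begin{proof}
The intersection is a saturated submodule of the free module $\cS_{n,R}$. So it is free, and its reduction embeds in $(\cO^{\otimes n})^{\mathfrak S_n}$.

By Theorem \ref{main}, the reduction contains $\sum_{i=1}^nf(x_i)$ for all $f\in L_\bp$. In characteristic zero, these sums generate the algebra $(\cO(Y)^{\otimes n})^{\mathfrak S_n}$.

Conversely, define $\gamma_{v,\phi_v}$ on series in $\cS_n$ by the same formula, with $\rho_n(u_{kv})$ in place of $u_{kv}$. It is compatible with $\rho_n$, so it sends $\cS_n(\bp)$ to finite series. It preserves series with coefficients in $\cS_{n,R}$, and reduces to the substitution \eqref{subst} in all $n$ factors. By Lemma \ref{upper}, the reduction of $\cS_n(\bp)\cap\cS_{n,R}$ lies in
$$\bigcap_v(\C\oplus L_{v,\phi_v})^{\otimes n}=\cO(Y)^{\otimes n}.$$

Finally, $\ker\rho_n$ is a $G$-stable graded ideal. If $a\in\ker\rho_n$ and $\gamma_{v,\phi}^{\pm1}(a)$ is finite, then it is a combination of iterated commutators involving components of $a$, so it lies in $\ker\rho_n$. Hence the isomorphisms of Theorems \ref{mut} and \ref{miki} descend to the quotients.
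\end{proof}

\end{document}
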